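\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Ascending chains and degrees]{Ascending chains of irreducible lattices\\ in products of trees of prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every product of $n\geq 2$ homogeneous trees of degrees at least~$5$ carries an infinite ascending chain of irreducible vertex-transitive lattices. The bound~$5$ is optimal: a product of sufficiently many trees of degree at most~$4$ carries no irreducible vertex-transitive lattice at all. For arbitrary degrees, we give a necessary condition and a sufficient condition that agree up to an absolute constant. For two factors, chains exist unless both trees are trivalent. If vertex-transitivity is not required, chains exist for all $n$ and all degrees at least~$3$.
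\end{abstract}

\maketitle

\section{Introduction}

Let $T_d$ be the homogeneous tree of degree $d\geq 3$, and let
$$G=\Aut(T_{d_1})\times\dots\times\Aut(T_{d_n}).$$
A subgroup of $G$ is a \textbf{cocompact lattice} if it acts on the vertices of $T_{d_1}\times\dots\times T_{d_n}$ with finite stabilizers and finitely many orbits. It is \textbf{vertex-transitive} if there is one orbit, and \textbf{vertex-regular} if moreover the stabilizers are trivial. For $n\geq 2$, we call it \textbf{irreducible} if its projection to every proper sub-product of $G$ is non-discrete. This is condition (Irr3) of \cite{CLB19}.

Covolumes tend to~$0$ along a strictly ascending chain of lattices, so the Kazhdan--Margulis theorem forbids such chains in semisimple Lie groups without compact factors. Bass--Kulkarni \cite{BK90} found that they do occur in the automorphism group of a single tree. For irreducible lattices in products, the results of \cite{Gla03}, \cite{BM14} and \cite{CLB19} exclude them under various primitivity assumptions on the local actions.

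The first ascending chains of irreducible vertex-transitive lattices were recently obtained by Caprace--Vast \cite[Theorem~1.1]{CV26}, from affine arithmetic groups over $\mathbf F_q(t)$. Their degrees have the form $d_i=2q_i$, where the $q_i$ are suitable powers of the prime power $q$. Each factor needs its own pair of places, so the largest degree tends to infinity with $n$. At the end of \cite[\S5]{CV26}, they ask whether all tuples $(d_1,\dots,d_n)$ can be realized. We show that the dividing line lies between the degrees $4$ and~$5$. Put
$$D=\sum_{i\,:\,d_i\geq 5} d_i .$$

\begin{thm}[See Corollary~\ref{cor:chains}]\label{thm:exist}
Let $n\geq 2$ and $3\leq d_1\leq\dots\leq d_n$. Assume that one of the following conditions holds.
\begin{enumerate}[label=(\alph*)]
\item $d_2\geq 4$, and $d_i\geq 5$ for all $i\geq 3$.
\item $D\geq 5n$.
\end{enumerate}
Then $G$ contains an infinite strictly ascending chain of irreducible vertex-transitive lattices, whose first term is vertex-regular. In particular, this holds whenever $d_i\geq 5$ for all $i$.
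\end{thm}

Condition (a) covers all the tuples produced in \cite{CV26}. Our second result shows that condition (b) is optimal up to a constant, even if one asks for a single lattice. It makes no assumption on local actions or vertex stabilizers.

\begin{thm}[See \S\ref{sec:number}]\label{thm:nonexist}
There is an absolute constant $c$ such that, if $G$ contains an irreducible vertex-transitive lattice, then $n\leq c\max(1,D)$. In particular, there is no such lattice if $n>c$ and $d_i\leq 4$ for all $i$.
\end{thm}

Thus $\Aut(T_d)^n$ contains an ascending chain of irreducible vertex-transitive lattices for every $n\geq 2$ if and only if $d\geq 5$. In two further situations we obtain a complete answer.

\begin{thm}[See Propositions~\ref{prop:33} and~\ref{prop:cocompact}]\label{thm:complete}
Let $n\geq 2$ and $d_1,\dots,d_n\geq 3$.
\begin{enumerate}[label=(\roman*)]
\item If $n=2$, then $G$ contains an infinite strictly ascending chain of irreducible vertex-transitive lattices if and only if $(d_1,d_2)\neq(3,3)$.
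\item The group $G$ always contains an infinite strictly ascending chain of irreducible cocompact lattices.
\end{enumerate}
\end{thm}

The constant $c$ given by our proof is effective but very large, and for $n\geq 3$ we do not obtain the exact list of tuples that admit vertex-transitive chains. For instance, the case $(4,4,4)$ is left open.

All the proofs use a graph on $\{1,\dots,n\}$, the \emph{linking graph}, which records the pairs of factors on which a lattice is irreducible. To prove Theorem~\ref{thm:exist}, we assemble $n-1$ copies of a known lattice acting on $T_3\times T_3$, together with a chain of groups acting on a two-ended trivalent graph, so that the linking graph is connected. As in \cite{CV26}, the groups are first built on a product of graphs and then lifted to the universal covers. To prove Theorem~\ref{thm:nonexist}, we show that in degrees at most $4$ the linking graph has no induced path on four vertices, no induced star with three leaves, and no large clique.

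Let us mention two other related results. Rungtanapirom--Stix--Vdovina \cite{RSV19} constructed vertex-regular quaternionic lattices with any number of factors; their degrees also grow with $n$. In the other direction, Radu \cite{Rad20} excluded certain vertex-regular lattices with alternating or symmetric local actions on $T_6\times T_6\times T_6$.

\section{Linked factors}\label{sec:links}

All graphs are simple and locally finite. A \textbf{system} consists of a group $\Gamma$ and actions of $\Gamma$ on connected graphs $X_1,\dots,X_n$, called the \textbf{factors}, such that the diagonal action on $VX_1\times\dots\times VX_n$ is transitive with finite stabilizers. The actions need not be faithful. We write $d_i$ for the degree of $X_i$, and fix base vertices $v_i\in VX_i$.

For a set $I$ of indices, let $\Gamma_I$ be the subgroup fixing $v_j$ for all $j\notin I$. We put $\Gamma_i=\Gamma_{\{i\}}$, and we call the finite group $F=\Gamma_\varnothing$ the \textbf{vertex stabilizer}. The group $\Gamma_I$ and the graphs $(X_i)_{i\in I}$ form a system, the \textbf{subsystem on $I$}, whose vertex stabilizer is again $F$. Since $\Gamma_i$ is transitive on $VX_i$, the group $\Gamma_I$ is the setwise product of the $\Gamma_i$ with $i\in I$, provided $I\neq\varnothing$. The group $\Gamma_i$ is generated by the symmetric set
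$$S_i=\{g\in\Gamma_i\mid \operatorname{dist}(v_i,gv_i)\leq 1\},$$
which has $(d_i+1)|F|$ elements.

Let $\Gamma^i$ be the stabilizer of $v_i$ in $\Gamma$; it contains $\Gamma_j$ for all $j\neq i$. We denote by $\lambda_i$ the permutation representation of $\Gamma^i$ on the neighbors of $v_i$. Its image $L_i$ is the \textbf{local action} on $X_i$.

\begin{lem}\label{lem:propagate}
Let $\Delta\leq\Gamma$ be normalized by $\Gamma_j$. If $\lambda_j(\Delta\cap\Gamma^j)=1$, then $\Delta\cap\Gamma^j$ acts trivially on $X_j$.
\end{lem}
\begin{proof}
Conjugating by $\Gamma_j$, we see that an element of $\Delta$ which fixes a vertex of $X_j$ fixes all its neighbors. Now use that $X_j$ is connected.
\end{proof}

The next lemma is a variant of a standard argument; compare \cite[Proposition~1.2]{BM00}.

\begin{lem}\label{lem:kernel}
Let $i\neq j$, and let $N$ be the kernel of the $\Gamma$-action on $X_i$. If $N$ has finitely many orbits on $VX_j$, then $\Gamma_i$ has finite image in $\Aut(X_j)$.
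\end{lem}
\begin{proof}
Since $X_j$ is connected and locally finite, there are a finitely generated subgroup $N_0\leq N$ and a finite set $W\subseteq VX_j$ with $N_0W=VX_j$. If $h\in N$ and $g\in\Gamma_i$, then $ghg^{-1}$ fixes $v_i$ and moves every other base vertex by the same distance as $h$ does. Hence $h$ has finitely many $\Gamma_i$-conjugates. As $\Gamma_i$ fixes $v_j$, it follows that some finite index subgroup of $\Gamma_i$ centralizes $N_0$ and fixes $W$ pointwise. That subgroup acts trivially on $X_j$.
\end{proof}

We say that two indices $i\neq j$, or the corresponding factors, are \textbf{linked} if $\Gamma_i$ has infinite image in $\Aut(X_j)$. This relation is symmetric. Indeed, if $\Gamma_j$ has finite image in $\Aut(X_i)$, then $N$ contains a finite index subgroup of $\Gamma_j$, and Lemma~\ref{lem:kernel} applies. The resulting graph on the set of indices is the \textbf{linking graph}. Passing to a subsystem amounts to passing to an induced subgraph. If $j$ is linked to some index, then $d_j\geq 3$ and $L_j\neq 1$.

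\begin{lem}\label{lem:irred}
The image of $\Gamma$ in $\prod_{i\in I}\Aut(X_i)$ is non-discrete for every non-empty proper set of indices $I$ if and only if the linking graph is connected.
\end{lem}
\begin{proof}
That image is discrete if and only if the stabilizer of $(v_i)_{i\in I}$ has finite image. This stabilizer is the setwise product of the $\Gamma_j$ with $j\notin I$. So its image is finite if and only if no index outside $I$ is linked to an index in $I$.
\end{proof}

We pass from graphs to trees as in \cite[\S4]{CV26}, raising the degrees on the way.

\begin{lem}\label{lem:lift}
Let $Y_i$ be a connected regular graph of degree $e_i\leq d_i$, for $i=1,\dots,n$. To each discrete subgroup $\Lambda\leq\prod_i\Aut(Y_i)$ with finitely many vertex orbits, one can associate a cocompact lattice $\widetilde\Lambda\leq\prod_i\Aut(T_{d_i})$ with the same number of vertex orbits and isomorphic vertex stabilizers. This assignment preserves inclusions, as well as the non-discreteness of the projection to any sub-product.
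\end{lem}
\begin{proof}
Replace $Y_i$ by its Cartesian product with the $1$-skeleton of the $(d_i-e_i)$-cube, and $\Lambda$ by $\Lambda\times\prod_i(\ZZ/2)^{d_i-e_i}$. We may thus assume that $e_i=d_i$, so that $T_{d_i}$ is the universal cover of $Y_i$. Let $\widetilde\Lambda$ be the group of all lifts of elements of $\Lambda$. An automorphism fixing a vertex has a unique lift fixing a given preimage of that vertex. Hence the vertex stabilizers of $\widetilde\Lambda$, and of each of its projections, map isomorphically onto the corresponding stabilizers for $\Lambda$. The assertions follow.
\end{proof}

\section{Ascending chains}\label{sec:chains}

A \textbf{matched graph} is a connected trivalent graph with a distinguished perfect matching. Actions on matched graphs are required to preserve the matching. A connected trivalent graph without this extra structure is called \textbf{plain}.

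We need two building blocks. The first is a known lattice of degree $(3,3)$, see \cite{Rad20} and \cite[\S4]{Cap19}. It is a form of the Bellaterra automaton, and the transitivity argument below is the one used for the dual of that automaton in \cite[\S1.10]{Nek05}. Let $B$ be the group generated by six involutions $a,b,c,x,y,z$, subject to the relations
$$\begin{array}{lll}
xa=ax,\qquad & xb=bx,\qquad & xc=cz,\\
ya=ay, & yb=cy, & yc=by,\\
za=bz, & zb=az, & zc=cx.
\end{array}$$
The list is stable under inversion, and each of the nine possible left-hand sides occurs once. It is therefore a $(3,3)$-datum in the sense of \cite[\S3.1]{Rad20}, which has the following consequences. The subgroups $B_P=\langle a,b,c\rangle$ and $B_Q=\langle x,y,z\rangle$ have trivalent Cayley trees $P$ and $Q$. The group $B$ acts on both trees, and regularly on $VP\times VQ$. Finally, $B_Q$ is the stabilizer of the base vertex of $P$, and $B_P$ is that of the base vertex of $Q$.

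\begin{lem}\label{lem:B}
The edges labelled $y$ form a $B$-invariant perfect matching of $Q$. Moreover, $B_Q$ has infinite image in $\Aut(P)$, and $B_P$ has infinite image in $\Aut(Q)$.
\end{lem}
\begin{proof}
The second row of relations shows that $B_P$ fixes the vertex $y$ of $Q$. Since $B=B_QB_P$, the first assertion follows.

The elements $y$ and $z$ act on the neighbors $a,b,c$ of the base vertex of $P$ as distinct transpositions. If $w$ is a reduced word in $a$ and $b$, then $x\cdot wc=wc\cdot z$ and $x\cdot wca=wcb\cdot z$. So $x$ fixes the vertex $wc$ and exchanges its two neighbors $wca$ and $wcb$. By induction, $B_Q$ is transitive on every sphere around the base vertex of $P$. Hence the factors $P$ and $Q$ are linked, and we conclude by symmetry.
\end{proof}

From now on, we view $P$ as plain and $Q$ as matched. The second block is an infinite version of a split Praeger--Xu graph (see \cite{PSV15} for the finite theory).

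\begin{lem}\label{lem:R}
There are a matched graph $R$ and vertex-transitive groups $A_0<A_1<\cdots$ of automorphisms of $R$, such that the vertex stabilizers in $A_k$ have order $2^{2^k-1}$.
\end{lem}
\begin{proof}
Let $VR=\ZZ\times\ZZ/2$. The matching joins $(2m,\varepsilon)$ to $(2m+1,\varepsilon)$. The other edges join $(2m-1,\varepsilon)$ to $(2m,\varepsilon')$, for all $\varepsilon,\varepsilon'$. The infinite dihedral group generated by $t\mapsto t+2$ and $t\mapsto 1-t$ acts on $R$ through its regular action on $\ZZ$. It normalizes the finite group of automorphisms
$$(t,\varepsilon)\mapsto\big(t,\varepsilon+f(\lfloor t/2\rfloor)\big),$$
where $f$ runs over the $2^k$-periodic functions $\ZZ\to\ZZ/2$. Let $A_k$ be the semi-direct product. The stabilizer of $(0,0)$ consists of those $f$ with $f(0)=0$.
\end{proof}

We now combine several trivalent graphs into a single factor. As in a horocyclic product, the degree is kept small by moving two coordinates at once.

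\begin{lem}\label{lem:interlace}
Let $Z_1,\dots,Z_r$ be $r\geq 2$ graphs, of which $\alpha$ are plain and $\beta=r-\alpha$ are matched. There is a regular graph of degree $3\alpha+2\beta$ on the set $\prod_t VZ_t$, which is invariant under the product of the automorphism groups of the (plain or matched) graphs $Z_t$, and each of whose connected components projects onto every $VZ_t$.
\end{lem}
\begin{proof}
Read the indices modulo $r$. A move of type $t$ changes the $t$-th coordinate along a non-matching edge of $Z_t$ (along any edge, if $Z_t$ is plain). If $Z_{t+1}$ is matched, it simultaneously changes the $(t+1)$-th coordinate along the matching. The reverse of a move is a move, and moves of different types lead to different vertices. So the moves define an invariant graph of degree $3\alpha+2\beta$. Starting from any vertex, each step in $Z_t$ is induced by a move of type $t$ or $t-1$. This gives the last assertion.
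\end{proof}

\begin{prop}\label{prop:criterion}
Let $n\geq 2$ and $d_1,\dots,d_n\geq 3$. Suppose that there are integers $\alpha_i,\beta_i\geq 0$ such that
$$0<3\alpha_i+2\beta_i\leq d_i \ \text{ for all } i,\qquad \sum_i\alpha_i\geq n-1,\qquad \sum_i\beta_i\geq n.$$
Then $\prod_i\Aut(T_{d_i})$ contains an infinite strictly ascending chain of irreducible vertex-transitive lattices, whose first term is vertex-regular.
\end{prop}
\begin{proof}
Give the index $i$ a supply of $\alpha_i$ plain slots and $\beta_i$ matched slots. We first build a tree on $\{1,\dots,n\}$, each edge of which occupies a plain slot at one end and a matched slot at the other.

Start without edges, and suppose that we have reached a forest with $m\geq 2$ components, each of which has a free slot. At least $m-1$ plain slots and $m$ matched slots are free, so some component has at least two free slots. If it has free slots of both kinds, we can join it to any other component. If not, we can join it to a component that has a free slot of the missing kind. In both cases the new component still has a free slot. The process ends with a tree, and at least one matched slot remains free.

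For each edge $e$ of that tree, take a copy $(B_e,P_e,Q_e)$ of $(B,P,Q)$. Place $P_e$ in the plain slot occupied by $e$, and $Q_e$ in the matched one. Place $R$ in a remaining matched slot. If a single graph has been placed at $i$, let $\widehat Y_i$ be that graph. Otherwise, let $\widehat Y_i$ be obtained by applying Lemma~\ref{lem:interlace} to the graphs placed at $i$. In both cases, $\widehat Y_i$ is regular of degree at most $d_i$. Let $Y_i$ be the component of its base vertex.

The group $A_k\times\prod_e B_e$ acts transitively on $\prod_i V\widehat Y_i$. Hence its subgroup $\Gamma(k)$ preserving every $Y_i$ is transitive on $\prod_i VY_i$. The vertex stabilizer of $\Gamma(k)$ is that of $A_k$. It acts faithfully on $\prod_i Y_i$, because one of the $Y_i$ projects onto $VR$. So the $\Gamma(k)$ form a strictly ascending chain of discrete vertex-transitive subgroups of $\prod_i\Aut(Y_i)$, and $\Gamma(0)$ is vertex-regular.

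Let $e$ be an edge with $P_e$ placed at $i$ and $Q_e$ placed at $j$. The group $\Gamma(k)_i$ fixes the base vertex of $Q_e$, so its projection to $B_e$ lies in the copy of $B_P$. It is transitive on $VY_i$, hence on $VP_e$, so that projection is the whole copy of $B_P$. By Lemma~\ref{lem:B}, the group $\Gamma(k)_i$ has infinite image in $\Aut(Q_e)$. Since $Y_j$ projects equivariantly onto $VQ_e$, the indices $i$ and $j$ are linked. Thus the linking graph is connected, and we conclude by Lemmas~\ref{lem:irred} and~\ref{lem:lift}.
\end{proof}

\begin{cor}\label{cor:chains}
Each of the conditions (a) and (b) of Theorem~\ref{thm:exist} implies the hypothesis of Proposition~\ref{prop:criterion}. Hence Theorem~\ref{thm:exist} holds.
\end{cor}
\begin{proof}
Under (a), let $(\alpha_i,\beta_i)$ be $(1,0)$ for $i=1$, $(0,2)$ for $i=2$, and $(1,1)$ for $i\geq 3$.

Under (b), take $(1,0)$ if $d_i\leq 4$, and $(1,\frac{d_i-3}2)$ if $d_i\geq 5$ is odd. For the remaining indices, take alternately $(0,\frac{d_i}2)$ and $(2,\frac{d_i-6}2)$, starting with the former. Then $n-1\leq\sum_i\alpha_i\leq n$. Moreover $3\alpha_i+2\beta_i=d_i$ whenever $d_i\geq 5$, so that $2\sum_i\beta_i\geq D-3n\geq 2n$.
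\end{proof}

If several vertex orbits are allowed, the same blocks fit into trivalent graphs. This gives Theorem~\ref{thm:complete}(ii).

\begin{prop}\label{prop:cocompact}
For all $n\geq 2$ and $d_1,\dots,d_n\geq 3$, the group $\prod_i\Aut(T_{d_i})$ contains an infinite strictly ascending chain of irreducible cocompact lattices.
\end{prop}
\begin{proof}
Let $P'$ be the trivalent graph obtained from $P$ by replacing each vertex with a triangle. It is matched by the original edges of $P$. The group $B$ acts freely on $VP'\times VQ$ with three orbits. By Lemma~\ref{lem:B}, its images in $\Aut(P')$ and in $\Aut(Q)$ are non-discrete.

Given matched graphs $Z$ and $Z'$, define a graph $W(Z,Z')$ on $VZ\times VZ'\times\{1,2,3,4\}$ as follows. Join $(u,u',t)$ to $(u,u',t+1)$ for $t=1,2,3$. Within the layers $t=1,2,3,4$, allow moves of one coordinate along, respectively, the non-matching edges of $Z$, the matching of $Z$, the matching of $Z'$, and the non-matching edges of $Z'$. This graph is connected and trivalent.

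Take copies $(B_i,P_i',Q_i)$ of $(B,P',Q)$ for $1\leq i<n$, and set
$$Y_1=W(R,Q_1),\qquad Y_i=W(P'_{i-1},Q_i)\ \text{ for } 1<i<n,\qquad Y_n=P'_{n-1}.$$
The groups $A_k\times B_1\times\dots\times B_{n-1}$ act faithfully on $\prod_i Y_i$, with finitely many vertex orbits and with vertex stabilizers of order $2^{2^k-1}$. If $I$ is a non-empty proper set of indices, there is $i<n$ such that exactly one of $i$ and $i+1$ lies in $I$. Then $B_i$ acts on $\prod_{l\in I}Y_l$ through exactly one of $Q_i$ and $P_i'$, hence with non-discrete image. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\section{Marked factors and folding}\label{sec:fold}

We return to an arbitrary system, with the notation of \S\ref{sec:links}. A factor $X_j$ is called \textbf{marked} if it is trivalent and $L_j$ has a fixed point. For the group $B$, the factor $Q$ is marked and $P$ is not. Our first aim is to show that this asymmetry cannot be avoided.

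\begin{lem}\label{lem:matching}
Suppose that $L_j$ has exactly one fixed point. For $u\in VX_j$, let $\bar u$ be the neighbor of $u$ fixed by the stabilizer of $u$ in $\Gamma$. Then $u\mapsto\bar u$ is an involution.
\end{lem}
\begin{proof}
The map is $\Gamma$-equivariant. In $\Gamma_j$, the stabilizer of $u$ is contained in that of $\bar u$, and both have order $|F|$, so they coincide. As $\Gamma_j$ is transitive on $VX_j$, the map is injective. Hence the stabilizer of $\bar u$ in $\Gamma$ fixes $u$.
\end{proof}

\begin{lem}\label{lem:blowup}
Suppose that $L_j$ has an orbit $\Omega$ with $|\Omega|\geq\max(2,d_j-1)$, and that $F$ is transitive on $\Omega$. Then one can replace $X_j$ by a $\Gamma$-graph $X_j'$ of the same degree, so as to obtain a system with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its vertex stabilizer has index $|\Omega|$ in $F$.
\item Its local action on $X_j'$ has a fixed point.
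\item The actions on $X_j$ and $X_j'$ have the same kernel, and the linking graph is unchanged.
\end{enumerate}
\end{lem}
\begin{proof}
If $L_j$ is transitive, put $\bar u=u$. Otherwise, define $\bar u$ as in Lemma~\ref{lem:matching}. The vertices of $X_j'$ are the ordered pairs $(u,w)$ of adjacent vertices of $X_j$ with $w\neq\bar u$. We join $(u,w)$ to $(w,u)$, and to every vertex of the form $(\bar u,w')$ other than itself. The resulting graph has degree $d_j$. It is connected, since the pairs with first entry in $\{u,\bar u\}$ span a connected subgraph.

Take $(v_j,w)$ as the base vertex, where $w\in\Omega$. As $F$ is transitive on $\Omega$, we obtain a system satisfying (i). The stabilizer of $(v_j,w)$ fixes $(w,v_j)$, which gives (ii). The claim on kernels is clear. Each $\Gamma_i$ is replaced by a subgroup of finite index, so the links are unchanged.
\end{proof}

We refer to this operation as \textbf{blowing up} the factor $X_j$.

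\begin{prop}\label{prop:marked}
Two marked factors of a system are never linked.
\end{prop}
\begin{proof}
Take a counterexample with $n=2$ and $|F|$ minimal. Then $L_1$ and $L_2$ have order~$2$. If $F$ acted non-trivially on $X_j$, then $\lambda_j(F)=L_j$ by Lemma~\ref{lem:propagate} applied to $\Delta=\Gamma_j$, and blowing up $X_j$ would give a smaller counterexample. So $F$ is the kernel of the action on $X_1\times X_2$, and $F=1$ by minimality.

We identify the neighbors of $v_i$ with the elements of $S_i\setminus\{1\}$. Call these elements $r,a,b$ for $i=1$ and $s,x,y$ for $i=2$, where $r$ and $s$ are the fixed points of the local actions. By Lemma~\ref{lem:matching} we have $r^{-1}=r$ and $s^{-1}=s$. For $g\in\{r,a,b\}$ and $h\in\{s,x,y\}$, write $gh=h'g'$ with $h'\in\Gamma_2$ and $g'\in\Gamma_1$. Applying $gh$ to $v_2$ and its inverse to $v_1$, we get
\begin{equation}\label{eq:square}
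h'=\lambda_2(g)(h)\qquad\text{and}\qquad (g')^{-1}=\lambda_1(h^{-1})(g^{-1}).
\end{equation}
In particular, $g'=r$ if $g=r$, and $g'\in\{a,b\}$ otherwise.

Suppose that $\lambda_2(a)\neq\lambda_2(b)$ and $\lambda_1(x)\neq\lambda_1(y)$. An element and its inverse have the same image in a group of order $2$, so $a,b,x,y$ are involutions. We may assume that $\lambda_2(a)$ and $\lambda_1(x)$ are trivial. Then \eqref{eq:square} gives $ay=yb=bx$. Hence $av_1=bv_1$, which is absurd.

By symmetry, we may thus assume that $\lambda_2(a)=\lambda_2(b)$. Then $\lambda_2(g')=\lambda_2(g)$ for all $g$ and $h$ as above. By induction on $m$, we deduce that
$$g\,h_1\cdots h_m v_2=\pi(h_1)\cdots\pi(h_m)v_2,\qquad\text{where }\pi=\lambda_2(g),$$
for all $h_1,\dots,h_m\in\{s,x,y\}$. This formula extends from the generators to all $g\in\Gamma_1$. So $\Gamma_1$ acts on $X_2$ through the finite group $L_2$, a contradiction.
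\end{proof}

Our second operation lowers the degree of a factor. If $N$ acts on a graph $X$, we denote by $N\backslash X$ the simple graph on the set of vertex orbits, in which two distinct orbits are adjacent if they contain adjacent vertices. We also let $K_i$ be the kernel of the $F$-action on $X_i$.

\begin{lem}\label{lem:fold}
Let $I\neq\varnothing$, $I'$ and $\{j\}$ be disjoint sets of indices, such that no index in $I$ is linked to an index in $I'$. Put $H=\Gamma_{I\cup I'\cup\{j\}}$. Let $N$ be the kernel of the $H$-action on $\prod_{i\in I}X_i$, and let $Y=N\backslash X_j$.
\begin{enumerate}[label=(\roman*)]
\item The group $H/N$ and the graphs $(X_i)_{i\in I}$ and $Y$ form a system, with vertex stabilizer $\Gamma_{I'}N/N$. Its links are the original links within $I\cup\{j\}$.
\item Suppose that $j$ is linked to an index in $I'$, or that $\bigcap_{i\in I}K_i\not\leq K_j$. Then $Y$ has degree less than $d_j$.
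\item Suppose, in addition to the hypothesis of (ii), that $d_j\leq 4$ and that $j$ is linked to an index in $I$. Then $d_j=4$ and $Y$ is marked.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Transitivity is clear. An element of $H$ that fixes $(v_i)_{i\in I}$ and the orbit $Nv_j$ lies in $\Gamma_{I'}N$. The group $\Gamma_{I'}N/N$ is finite, since there is no link between $I$ and $I'$. For $l\in I\cup\{j\}$, the role of $\Gamma_l$ is now played by $\Gamma_l\Gamma_{I'}N/N$, which contains the image of $\Gamma_l$ with finite index. So links between $l$ and an index in $I$ are unchanged. By symmetry, this accounts for all pairs.

(ii) Under either hypothesis, some element of $N$ fixes $v_j$ and acts non-trivially on $X_j$. In the first case, this is because $N$ contains a finite index subgroup of $\Gamma_{I'}$. By Lemma~\ref{lem:propagate}, the group $M=\lambda_j(N\cap\Gamma^j)$ is non-trivial. The set of $M$-orbits of neighbors of $v_j$ has fewer than $d_j$ elements, and every neighbor of $Nv_j$ in $Y$ is the image of one of these orbits.

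(iii) By (i), the graph $Y$ has degree at least $3$. So $d_j=4$, the graph $Y$ is trivalent, and the neighbors of $Nv_j$ correspond bijectively to the $M$-orbits, which have sizes $2,1,1$. The orbit of size $2$ is preserved by $H\cap\Gamma^j$. Hence its image in $Y$ is fixed by the stabilizer $(H\cap\Gamma^j)N/N$ of $Nv_j$.
\end{proof}

We call this operation \textbf{folding $X_j$ along $(I,I')$}. Marked factors indexed by $I$ remain marked.

\begin{cor}\label{cor:fold}
The following assertions hold in every system.
\begin{enumerate}[label=(\roman*)]
\item If $j$ is linked to $r\geq 1$ indices, no two of which are linked, then $d_j\geq r+2$.
\item If all degrees are at most $4$, the linking graph has no induced path on four vertices.
\item If $i$ and $j$ are linked and $d_j=3$, then $K_i\leq K_j$.
\item If all degrees are at most $4$ and any two indices are linked, then the groups $K_i$ take at most two distinct values.
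\end{enumerate}
\end{cor}
\begin{proof}
(i) This is clear for $r=1$. For $r\geq 2$, call these indices $i_1,\dots,i_r$. Fold $X_j$ along $(\{i_1,\dots,i_{r-1}\},\{i_r\})$, and use Lemma~\ref{lem:fold}(ii) and induction.

(ii) Let $1,2,3,4$ be an induced path. Folding $X_2$ along $(\{3,4\},\{1\})$ makes the second factor marked. In the new system, folding $X_3$ along $(\{2\},\{4\})$ makes the third factor marked. These two factors are still linked, which contradicts Proposition~\ref{prop:marked}.

(iii) Apply Lemma~\ref{lem:fold}(iii) with $(I,I')=(\{i\},\varnothing)$.

(iv) Suppose that neither of $K_1$ and $K_2$ contains the other. Folding $X_2$ along $(\{1\},\varnothing)$ makes the second factor marked. The image of $K_2$ acts trivially on that factor, but not on $X_1$. So folding $X_1$ along $(\{2\},\varnothing)$ yields two linked marked factors, a contradiction. Hence the $K_i$ are totally ordered by inclusion.

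Suppose now that $K_1\supsetneq K_2\supsetneq K_3$. Folding $X_3$ along $(\{1,2\},\varnothing)$ yields a marked factor $Y$. The image of $K_1$ acts trivially on $X_1$, hence on $Y$ by (iii), but it acts non-trivially on $X_2$. So folding $X_2$ along $(\{1,3\},\varnothing)$ again yields two linked marked factors.
\end{proof}

\section{Vertex stabilizers}\label{sec:stab}

We call a system \textbf{faithful} if $K_i=1$ for all $i$. This property is preserved by passing to a subsystem and by blowing up. We shall bound $|F|$ for faithful systems with many factors of degree at most $4$.

The key observation is part (ii) of the next lemma. It is an abstract counterpart of the constraint met in \cite{CV26}, where different factors require different places.

\begin{lem}\label{lem:gap}
The following assertions hold in a faithful system.
\begin{enumerate}[label=(\roman*)]
\item If $\Delta$ is normal in $\Gamma_j$ and $\Delta\cap F\neq 1$, then $\lambda_j(\Delta\cap F)\neq 1$.
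\item Assume that all degrees are at most $4$. Let $\Delta$ be normal in $\Gamma$, and put $Z=\Delta\cap F$. If $|Z|>24$, then the $n$ subgroups $Z\cap\ker\lambda_k$ are pairwise distinct. In particular $n\leq 2^{|Z|}$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) follows from Lemma~\ref{lem:propagate}. For (ii), let $j\neq k$. The homomorphism $\lambda_k$ is defined on $\Gamma_j$, so $\Delta\cap\Gamma_j\cap\ker\lambda_k$ is normal in $\Gamma_j$. Its intersection with $F$ is $Z\cap\ker\lambda_k$, which is non-trivial because $|Z|>24$. By (i), it is not contained in $\ker\lambda_j$.
\end{proof}

\begin{lem}\label{lem:normalize}
In any system, let $j\neq k$, let $\Delta$ be normal in $\Gamma_k$, and put $Z=\Delta\cap F$. If $\lambda_j(Z\cap\ker\lambda_k)=\lambda_j(Z)$, then $\lambda_j(Z)$ is normalized by $\lambda_j(\Gamma_k)$.
\end{lem}
\begin{proof}
Let $g\in S_k$. The stabilizer of $gv_k$ in $\Delta$ is $gZg^{-1}$, and it contains $Z\cap\ker\lambda_k$. Hence the finite group $\lambda_j(Z)$ is contained in its conjugate by $\lambda_j(g)$, and therefore equals it. We conclude because $S_k$ generates $\Gamma_k$.
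\end{proof}

\begin{prop}\label{prop:stab}
Put $C=24^4$ and $n_0=2^{4C}+10$. In a faithful system with at least $n_0$ factors, all of degree at most $4$, we have $|F|\leq C$.
\end{prop}
\begin{proof}
Let $L$ be a permutation group of degree at most $4$. If $L$ is a $2$-group, we say that it has \emph{height} $0$. Otherwise $L$ contains a $3$-cycle. It then has a unique non-trivial orbit $\Omega$, of size $3$ or $4$, on which it acts faithfully and primitively. In that case we define its height to be $|\Omega|-2$.

We prove the following statement by induction on $t\in\{0,1,2\}$: \emph{if a faithful system has $n\geq 2^{4C}+2+4t$ factors, all of degree at most $4$, and if $L_1$ has height at most $t$, then $|F|\leq C$.}

Let $t=0$. The local action at every vertex of $X_1$ is a $2$-group, so $\Gamma^1$ acts on each ball around $v_1$ through a finite $2$-group. Choose a ball on which $F$ acts faithfully, and pull back a chief series of that $2$-group. We obtain normal subgroups $\Gamma^1=\Delta_0\geq\dots\geq\Delta_m$ of $\Gamma^1$, with successive indices $2$ and with $\Delta_m\cap F=1$. If $|F|>C$, then some $\Delta_l\cap F$ has order $32$. This contradicts Lemma~\ref{lem:gap}(ii) for the subsystem on $\{2,\dots,n\}$, whose group is $\Gamma^1$.

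Let now $t\geq 1$, and take a counterexample with $|F|$ minimal. By induction, $L_1$ has height exactly $t$. Let $\Omega$ be its non-trivial orbit. Lemma~\ref{lem:gap}(ii), applied to $\Delta=\Gamma$, shows that $|F|>4C$. If $F$ were transitive on $\Omega$, then blowing up $X_1$ would give a faithful system with vertex stabilizer of order $|F|/|\Omega|>C$, whose first local action has height at most $1$. This contradicts minimality. Hence $F$ is not transitive on $\Omega$.

For $J\subseteq\{2,\dots,n\}$, put $F(J)=F\cap\bigcap_{l\in J}\ker\lambda_l$. Starting from $J=\varnothing$, add indices to $J$ one at a time, as long as it is possible to make $\lambda_1(F(J))$ strictly smaller. Each step at least halves its order, so the process stops with $|J|\leq 4$. The group $M=\lambda_1(F(J))$ then satisfies
$$\lambda_1\big(F(J)\cap\ker\lambda_k\big)=M\qquad\text{for all }k\notin J\cup\{1\}.$$
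Moreover $F(J)\neq 1$, since $|F|>24^4$. For every $k\notin J$, the group $\Gamma_k\cap\bigcap_{l\in J}\ker\lambda_l$ is normal in $\Gamma_k$ and meets $F$ in $F(J)$. For $k=1$, Lemma~\ref{lem:gap}(i) gives $M\neq 1$. For $k\neq 1$, Lemma~\ref{lem:normalize} shows that $\lambda_1(\Gamma_k)$ normalizes $M$.

Pass to the subsystem on the complement of $J$, and let $L_1'\leq L_1$ be its local action on $X_1$. It is generated by the groups $\lambda_1(\Gamma_k)$ with $k\notin J\cup\{1\}$. So $M$ is a non-trivial normal subgroup of $L_1'$. It acts faithfully on $\Omega$, and intransitively since $M\leq\lambda_1(F)$. Thus $L_1'$ is not primitive on $\Omega$, and its height is less than $t$. The subsystem has at least $n-4$ factors and the same vertex stabilizer $F$, which contradicts the induction hypothesis.
\end{proof}

The same tools settle the one pair of degrees not covered by Theorem~\ref{thm:exist}. Vertex stabilizers increase strictly along a strictly ascending chain of vertex-transitive lattices, so the next result completes the proof of Theorem~\ref{thm:complete}(i).

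\begin{prop}\label{prop:33}
An irreducible vertex-transitive lattice in $\Aut(T_3)\times\Aut(T_3)$ has vertex stabilizers of order at most $18$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:fold}(iii) we have $K_1=K_2$, so the system is faithful.

Consider first any faithful system with two trivalent factors $X_j$ and $X_k$, such that $L_j$ is transitive and $\lambda_j(F)$ is not. We claim that $|F|\leq 6$. Otherwise $Z=F\cap\ker\lambda_k$ is non-trivial. By Lemma~\ref{lem:gap}(i), it follows that $\lambda_j(Z)=\lambda_j(F)$ has order $2$. By Lemma~\ref{lem:normalize}, applied to $\Delta=\Gamma_k$, that group is normal in $L_j$. This is impossible, and the claim follows.

For the given lattice, Proposition~\ref{prop:marked} allows us to assume that $L_1$ is transitive. If $\lambda_1(F)$ is intransitive, we are done. If not, we blow up $X_1$. The first factor becomes marked, and the new vertex stabilizer $F'$ has index $3$ in $F$. By Proposition~\ref{prop:marked}, the group $L_2$ is transitive. The group $\lambda_2(F')$ is not, since otherwise a second blow-up would give two linked marked factors. Hence $|F'|\leq 6$.
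\end{proof}

\section{The number of factors}\label{sec:number}

It remains to bound the number of links when $|F|$ is bounded. We use the idea, due to Glasner--Mozes \cite{GM05}, of describing the action of one factor on another by a finite automaton.

\begin{lem}\label{lem:automata}
For all $d$ and $C$, there is an integer $\kappa(d,C)$ with the following property. In a system with $|F|\leq C$ and all degrees at most $d$, each index is linked to at most $\kappa(d,C)$ others.
\end{lem}
\begin{proof}
Fix $i$, and let $j\neq i$. For $g\in S_j$ and $s\in S_i$, choose $s'\in S_i$ with $s'v_i=gsv_i$. Then $g'=(s')^{-1}gs$ belongs to $S_j$. After numbering the elements of $S_j$, the assignment $(g,s)\mapsto(s',g')$ becomes a map
$$\mu_j\colon\{1,\dots,|S_j|\}\times S_i\to S_i\times\{1,\dots,|S_j|\}.$$
The sets $S_i$ and $S_j$ have at most $(d+1)C$ elements. So the number of possible maps is bounded by some $\kappa(d,C)$. It suffices to show that if $\mu_j=\mu_k$ with $j\neq k$, then $j$ is not linked to $i$.

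Let $g\mapsto g^*$ be the bijection $S_j\to S_k$ given by the numberings. Every vertex of $X_i$ has the form $s_1\cdots s_m v_i$ with $s_1,\dots,s_m\in S_i$. Moving $g$ through this word one letter at a time, we get $g\,s_1\cdots s_m v_i=s_1'\cdots s_m' v_i$. The same computation for $g^*$ produces the same letters $s_1',\dots,s_m'$. Hence $g(g^*)^{-1}$ lies in the kernel $N$ of the $\Gamma$-action on $X_i$.

Since $g^*$ fixes $v_j$, that element maps $v_j$ to $gv_j$. So the orbit $Nv_j$ contains all neighbors of $v_j$. As $N$ is normal, it is transitive on $VX_j$. By Lemma~\ref{lem:kernel}, the indices $i$ and $j$ are not linked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
Consider first a system whose degrees are all at most $4$. With $C$ and $n_0$ as in Proposition~\ref{prop:stab}, put $m=\max(n_0,\kappa(4,C)+2)$.

We claim that the linking graph has no clique of size $2m$. Otherwise, by Corollary~\ref{cor:fold}(iv), there is a clique $I$ of size $m$ on which $K_i$ takes a constant value $K$. Then $K$ is the kernel of the $\Gamma_I$-action on $\prod_{i\in I}X_i$. The group $\Gamma_I/K$ defines a faithful system, in which any two indices are linked. Its vertex stabilizer has order at most $C$ by Proposition~\ref{prop:stab}. This contradicts Lemma~\ref{lem:automata}, and proves the claim.

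By Corollary~\ref{cor:fold}(i), the neighbors of an index in the linking graph do not include three pairwise unlinked indices. Together with the claim, this shows that every index has fewer than $\rho$ neighbors, where $\rho$ is the Ramsey number $R(3,2m)$. By Corollary~\ref{cor:fold}(ii), each connected component of the linking graph has diameter at most $2$. It therefore has at most $c=\rho^2$ vertices.

Let now $\Gamma\leq G$ be an irreducible vertex-transitive lattice. Its linking graph is connected by Lemma~\ref{lem:irred}. Call an index $j$ \emph{small} if $d_j\leq 4$, and \emph{large} otherwise. By the above, each component of the subgraph spanned by the small indices has at most $c$ vertices. If there is no large index, we get $n\leq c$. Otherwise, each of these components is adjacent to a large index. By Corollary~\ref{cor:fold}(i), a large index $j$ is adjacent to at most $d_j-2$ of them. Hence
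\[
n\leq\sum_{j\text{ large}}\big(1+c(d_j-2)\big)\leq cD. \qedhere
\]
\end{proof}

\begin{remark}
The construction of \S\ref{sec:chains} uses only $n-1$ links. Some sparseness is unavoidable: by Lemma~\ref{lem:automata}, the linking graph of a vertex-regular lattice in $\Aut(T_d)^n$ has degree at most $\kappa(d,1)$, for every $n$. Note also that Theorem~\ref{thm:nonexist} needs non-discrete projections on all proper sub-products. The direct powers of $B$ show that it fails if one only asks for a non-discrete projection on each factor.
\end{remark}

\end{document}
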